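# Quantum Linear System Algorithms with Logarithmic Dependence on the Condition Number for Unstructured Meshes and Diagonally Dominant Matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

The cost of general quantum linear system algorithms is polynomial in the condition number $\kappa$, and the preconditioners known to remove this cost rely on structured grids. We treat all positive-definite symmetric diagonally dominant matrices, and finite element diffusion matrices on arbitrary shape-regular meshes with arbitrary coefficient jumps. For such an $N\times N$ matrix $A$, we construct in nearly linear classical time a sparse matrix with condition number $O(\log\kappa\,\log^3N)$. Its inverse contains the normalized inverse of $A$ exactly, as a submatrix. Once this matrix is tabulated, $A^{-1}$ can be block-encoded to error $\epsilon$, with subnormalization optimal up to a constant, using $O(\log\kappa\,\log^3N\,\log(1/\epsilon))$ coherent table lookups. Without preprocessing, $\Omega(\sqrt\kappa)$ queries are necessary. We also fast-forward the heat equation exponentially on unstructured meshes, and obtain a solver for a refined mesh from the table of a coarse one.

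# 1. Introduction

The review of Raisuddin and De [1] identifies the condition number as a principal obstacle to using quantum linear system algorithms (QLSAs) in engineering. It also observes that the efficient methods for partial differential equations, including fast-forwarding, do not cover unstructured meshes. It asks for encodings of such meshes, and for a way to pass from a coarse mesh to a fine one. This paper addresses these problems for scalar diffusion and for symmetric diagonally dominant (SDD) matrices.

The black-box problem of [2] is now settled. Improving on [3], [4] solves $d$-sparse systems with $O(\kappa\sqrt d\log(1/\epsilon))$ queries. This is optimal [4], [5], even for positive-definite matrices with $d\ge4$ [6]. The number of preparations of the right-hand side is minimized in [7], [8]. For certain factored matrices, [9] obtains $\sqrt\kappa$ scaling. The electrical network algorithms of [10], [11] are polynomial in the inverse spectral gap, even when the graph is stored in a quantum-accessible data structure.

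Further progress needs preconditioning, but multiplying separate block-encodings of a matrix and its preconditioner does not help [12], [13]. [14] avoids this difficulty on nested Cartesian grids, and [15] on periodic grids, at a cost polynomial in the coefficient contrast. [16] studies a two-level Schwarz method, and [17] applies classical preconditioning on unstructured meshes. [18] reflects about the cycle space of a graph efficiently when the graph has a shallow decomposition. To our knowledge, no polylogarithmic bound with nearly linear preprocessing was known for general meshes or graphs.

We replace the system by a larger one. Let $0<\lambda\le\lambda_{\min}(A)$ and $\kappa=\|A\|/\lambda$. Our main result, Theorem 11, constructs a matrix $K$ of nearly linear dimension, with $O(1)$ nonzeros in each row and column, such that

$$K^{-1}=\begin{pmatrix}\lambda A^{-1}&*\\ *&*\end{pmatrix},\qquad \|K^{-1}\|=O(1),\qquad \|K\|=O(\log(2\kappa)\log^3N).\tag{1}$$

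The matrix $K$ depends on neither the right-hand side nor the precision. Building it costs as much as one classical solve, up to logarithmic factors. The improvement is in the cost of every subsequent quantum use.

The construction borrows graph squaring from [19], sparsification through expanders from [20], and routing between an expander and its sparsifier from [21]. The new step is to assemble these approximate operations into one exact, well-conditioned sparse system, so that the costs of the levels add instead of multiplying.

In Section 2 we fix the access model and state the results we use. Section 3 develops subroutines for representations of the form (1), and Section 4 applies them to graphs. Section 5 derives the quantum algorithms and lower bounds. Section 6 discusses open questions.

# 2. Access Model and Background

## 2.1. Tables and Block-Encodings

Matrices are real, $\|\cdot\|$ is the spectral norm, and $X^+$ is the pseudoinverse. Classical running times count arithmetic operations, including square roots.

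Preprocessing writes a classical table. A *lookup* reads one word of it in superposition, as in the QRAM model of [11]. An *$\epsilon$-block-encoding* of $M$ is a circuit $\mathcal U$ with $\|\alpha\langle0|\mathcal U|0\rangle-M\|\le\epsilon$. Unless stated otherwise, the subnormalization $\alpha$ is a known constant. Throughout, $\epsilon\le1/2$.

We use the following results of [22].

- A matrix with $O(1)$ nonzeros in each row and column, each at most $\gamma$ in magnitude, can be block-encoded with subnormalization $\Theta(\gamma)$ using $O(1)$ lookups.
- If $M$ is block-encoded with $\alpha=1$ and its nonzero singular values are at least $\beta$, then $O(\beta^{-1}\log(1/\epsilon))$ uses give an $\epsilon$-block-encoding of $\beta M^+$, or of the orthogonal projector onto the range of $M$.
- If $M$ is symmetric and block-encoded with $\alpha=1$, a degree-$p$ polynomial that is $O(1)$ on $[-1,1]$ can be applied to it with $O(p)$ uses.
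- Oblivious amplitude amplification removes a constant subnormalization from a block-encoded unitary with $O(1)$ uses.

## 2.2. Graphs

Let $G$ be a connected graph with positive edge weights $w_{uv}$ and weighted degrees $d_v$. Its incidence matrix is defined by $(B_Gx)_{uv}=\sqrt{w_{uv}}(x_u-x_v)$, with a fixed orientation of each edge. Put $L=B_G^TB_G$ and $D=2\,\mathrm{diag}(d_v)$.

The spectrum of $D^{-1/2}LD^{-1/2}$ lies in $[0,1]$. Its second smallest eigenvalue, the *gap* $g(G)$, is the largest $g$ such that

$$x^TLx\ge g\min_c\sum_v2d_v(x_v-c)^2\quad\text{for all }x.\tag{2}$$

The *cut space* of $G$ is the range of $B_G$. We write $\Pi_G$ for the orthogonal projector onto it.

**Sampling** [23], [24]. Let $S=\sum_ec_ec_e^T$ have dimension at most $n$. Let $\tau_e\ge c_e^TS^+c_e$, $\tau=\sum_e\tau_e$ and $0<\delta<1$. Draw $t$ independent indices with probabilities $\tau_e/\tau$, and let $S'$ be the sum of the corresponding terms $\tau c_ec_e^T/(t\tau_e)$. If $t$ exceeds a suitable constant times $\tau\delta^{-2}\log(n/\eta)$, then $(1-\delta)S\preceq S'\preceq(1+\delta)S$ with probability at least $1-\eta$.

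**Expander decomposition** [25]. In nearly linear time and with high probability, the vertices of an unweighted graph on at most $n$ vertices can be partitioned into sets that induce subgraphs of conductance $\Omega(1/\log^2n)$. At most half of the edges join different sets.

**Cheeger's inequality.** If a weighted graph has conductance $h$, the second eigenvalue of its usual normalized Laplacian is at least $h^2/2$.

# 3. Subroutines

In this section we introduce a representation of matrices that supports long products and pseudoinverses without approximation. We convert it to a circuit in Section 3.4.

## 3.1. Inverse Encodings

**Definition 1:** An *inverse encoding of $M$ with cost $\gamma\ge1$* is an invertible matrix $K$ such that:

1. each row and column of $K$ has $O(1)$ nonzeros, each of magnitude $O(\gamma)$;
2. $\|K^{-1}\|=O(1)$;
3. $M=E_o^TK^{-1}E_i$, where each of $E_o,E_i$ consists of distinct columns of the identity.

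We then say that $M$ *has cost $\gamma$*. Note that $K$ has condition number $O(\gamma)$.

Writing rational expressions as corners of inverses is classical realization theory; see [26]. Here we also track norms and sparsity. The rules below are nested only a bounded number of times, so the hidden constants stay bounded. Each rule takes time, and produces a dimension, linear in the total dimension of its inputs.

**Lemma 2:**

(a) A matrix with $O(1)$ nonzeros in each row and column, each of magnitude $O(1)$, has cost 1. We call such a matrix *elementary*.

(b) Cost $\gamma$ is preserved by transposes, submatrices, and sums and products of two matrices. It is also preserved by direct sums of any number of matrices whose encodings have common constants.

(c) If $M$ has cost $\gamma$ and $\|M^{-1}\|=O(\chi)$ with $\chi\ge1$, then $M^{-1}/\chi$ has cost $\gamma\chi$.

*Proof.* For (a), take $K=\begin{pmatrix}I&0\\-M&I\end{pmatrix}$.

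In (b), transposes, submatrices and direct sums are immediate. The product $M_1M_2$ is encoded by

$$\begin{pmatrix}K_2&0\\-E_{i,1}E_{o,2}^T&K_1\end{pmatrix},$$

whose inverse has lower left block $K_1^{-1}E_{i,1}E_{o,2}^TK_2^{-1}$. For sums, use $M_1+M_2=(I\;\;I)(M_1\oplus M_2)(I\;\;I)^T$.

For (c), consider the system $Kz-E_iu=f$, $E_o^Tz=g$. Its unique solution is

$$u=M^{-1}(g-E_o^TK^{-1}f),\qquad z=K^{-1}(f+E_iu).$$

The inverse of its coefficient matrix therefore has norm $O(\chi)$ and contains $M^{-1}$. Multiply the coefficient matrix by $\chi$. ∎

## 3.2. Chains of Least-Squares Problems

The next subroutine stores all intermediate vectors in one system, as quantum differential equation solvers do [27].

**Lemma 3:** Let $M_j=X_jY_j^+$ for $j=1,\dots,p$, where all $X_j,Y_j$ have cost $\gamma$ with common constants. Let $0<\phi\le1$. Suppose that each $Y_j$ has full column rank, $\|Y_j^+\|\le1/\phi$, and $\|M_j\|\le1+O(1/p)$. Then $M_p\cdots M_1$ has cost $\gamma p/\phi$, with constants independent of $p$ and $\phi$.

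*Proof.* Let $T$ be the coefficient matrix of the following square system in $y_0$, $(\rho_j,x_j,y_j)_{j=1}^p$ and $z$:

$$\begin{gathered}p^{-1/2}y_0=h_0,\qquad \phi p^{-1/2}z-y_p=h_{p+1},\\ \phi\rho_j+Y_jx_j-y_{j-1}=f_j,\qquad Y_j^T\rho_j=g_j,\qquad y_j-X_jx_j=h_j.\end{gathered}\tag{3}$$

The matrix $T$ is the sum of an elementary matrix and copies of $\bigoplus Y_j$, $\bigoplus Y_j^T$ and $-\bigoplus X_j$, placed in position by elementary factors. So $T$ has cost $\gamma$.

The equations of stage $j$ have the unique solution

$$\begin{aligned}x_j&=Y_j^+\big(y_{j-1}+f_j-\phi(Y_j^+)^Tg_j\big),\\ \rho_j&=\phi^{-1}(I-Y_jY_j^+)(y_{j-1}+f_j)+(Y_j^+)^Tg_j,\\ y_j&=M_j\big(y_{j-1}+f_j-\phi(Y_j^+)^Tg_j\big)+h_j.\end{aligned}$$

Every product of consecutive $M_j$ has norm $O(1)$. For a right-hand side of unit norm, Cauchy–Schwarz gives $\|y_j\|=O(\sqrt p)$. Hence $\|x_j\|,\|\rho_j\|=O(\sqrt p/\phi)$ and $\|z\|=O(p/\phi)$. Summing squares yields $\|T^{-1}\|=O(p/\phi)$.

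The block of $T^{-1}$ that maps $h_0$ to $z$ is $(p/\phi)M_p\cdots M_1$. Apply Lemma 2(c) with $\chi=p/\phi$. ∎

## 3.3. Long Columns

**Lemma 4:** Let $n\ge2$. Suppose that a matrix has $O(1)$ nonzeros in each row, at most $n$ nonzeros in each column, and columns of Euclidean norm $O(1)$. Then it has cost $O(\log n)$, with dimension linear in its number of rows and columns.

*Proof.* Split the matrix into $O(1)$ summands with at most one nonzero in each row. Up to permutations, zero blocks and a constant factor, each summand is a direct sum of vectors $f$ with at most $n$ entries and $\|f\|\le1$.

Place the entries of $f$ on the leaves of a balanced binary tree, and label each internal node by the norm of the entries below it, as in [28]. The child-to-parent ratios at each depth form a contraction with at most one nonzero in each row and two in each column; we set $0/0=0$. The product of these contractions and the scalar $\|f\|$ is $f$. Apply Lemma 3 with $Y_j=I$ and $\phi=1$. ∎

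## 3.4. Conversion to a Circuit

**Lemma 5:** If an inverse encoding $K$ of $M$ with cost $\gamma$ is tabulated, then $M$ has an $\epsilon$-block-encoding that uses $O(\gamma\log(1/\epsilon))$ lookups. The gate count is larger by a factor polylogarithmic in $\gamma\dim(K)/\epsilon$.

*Proof.* Order the rows and columns so that $M$ is the leading block of $K^{-1}$. The table gives a block-encoding of $K/\alpha$ with $\alpha=\Theta(\gamma)$. Its singular values are at least $\beta=\Theta(1/\gamma)$. Inversion gives $\beta\alpha K^{-1}$, and $\beta\alpha=\Theta(1)$.

Reading the entries to $O(\log(\gamma/\epsilon))$ bits perturbs $K$, and hence $K^{-1}$, by $O(\epsilon)$. ∎

# 4. The Cut Space of a Weighted Graph

In this section we prove the following theorem, on which all the algorithms rest.

**Theorem 6:** Let $G$ be connected, with $n$ vertices, $m$ edges, and ratio $U$ of largest to smallest edge weight. Assume that $\ell=\log(nU)\le n^{O(1)}$, and let $0<g\le g(G)$ be given. In time $m\,\mathrm{poly}(\ell)$, and with high probability, one can construct an inverse encoding of $\Pi_G$ with cost $O(\log(2/g)\log^3n)$.

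Applying Cauchy–Schwarz along a path in (2) gives $g(G)\ge1/(2n^3U)$, so we may assume that $g$ is at least this large. Set

$$k=\lceil\log_{1.1}(2/g)\rceil=O(\ell),\qquad \delta=\frac1{100k},\qquad q=c_0\ell/\delta^2,$$

where $c_0$ is a sufficiently large constant.

Call $Q$ a *projector for $G$* if $QB_G=B_G$ and the range of $Q$ lies in the cut space of $G$. It need not be symmetric. We transform $G$ into an expander in $k$ rounds of squaring and sparsification. We then carry a projector back through the rounds exactly.

## 4.1. Pieces

**Definition 7:** A *$\phi$-piece* is a weighted graph with at least two vertices, incidence matrix $B$, and vertex weights $\omega_u$ no smaller than its weighted degrees, such that $C=B\,\mathrm{diag}(\omega)^{-1/2}$ satisfies

$$C^TC\succeq\phi^2(I-zz^T),\qquad z=\sqrt\omega/\|\sqrt\omega\|.$$

The kernel of $C$ is spanned by $z$.

**Lemma 8:** Let a $\phi$-piece have $s\le n$ vertices. Sampling at most $2qs/\phi^2$ edges gives a reweighted subgraph whose weights are at least $\phi^2\min_u\omega_u/(4q)$. Except with probability $e^{-\Omega(c_0\ell)}$, its matrix $C'$, formed with the same $\omega$, satisfies

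$$(1-\delta)C^TC\preceq C'^TC'\preceq(1+\delta)C^TC.\tag{4}$$

In that case $C$, $C'$ and $z$ have cost $O(\log n)$.

*Proof.* Sample the rows of $C$ with $\tau_{uv}=\phi^{-2}w_{uv}(\omega_u^{-1}+\omega_v^{-1})$ and $t=\lceil q\tau\rceil$. Here $1\le\tau\le s/\phi^2$, so $t\le2q\tau$. Each sample has weight

$$\frac{\tau}{t}\cdot\frac{\phi^2}{\omega_u^{-1}+\omega_v^{-1}},$$

which obeys the stated bound. Combine repeated samples of an edge. The columns of $C$ and $C'$ have squared norm at most $1+\delta$, so Lemma 4 applies. ∎

## 4.2. Squaring

Add a loop of weight $w_{vv}=d_v$ at each vertex. The weighted adjacency matrix becomes $W=D-L$. We work in the space indexed by ordered pairs $(v,u)$ with $w_{vu}>0$, as in the quantum walk of [29]. Define

$$(Vx)_{(v,u)}=\sqrt{\frac{w_{vu}}{2d_v}}\,x_v,\qquad(\Lambda x)_{(v,u)}=\sqrt{w_{vu}}\,x_u.$$

Let $J$ map the basis vector of an oriented edge $uv$ to $(e_{(u,v)}-e_{(v,u)})/\sqrt2$. Both $V$ and $J$ are isometries. Direct substitution gives $\Lambda^T\Lambda=D$, $V^T\Lambda=D^{-1/2}W$, and

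$$\sqrt2\,JB_G=VD^{1/2}-\Lambda,\qquad\sqrt2\,J^TV=B_GD^{-1/2},\qquad\sqrt2\,J^T\Lambda=-B_G.\tag{5}$$

For each $v$, consider the complete graph on $v$ and its neighbors, with $\omega_u=w_{vu}$ and edge weights $\omega_u\omega_{u'}/(2d_v)$. It satisfies $C^TC=I-zz^T$, where $z$ is column $v$ of $V$ restricted to its support. It is therefore a 1-piece.

This piece can be sampled without being written down. Choose $u$ uniformly, choose $u'$ with probability proportional to $\omega_{u'}$, and retry if they coincide. An edge is then drawn with probability proportional to $\omega_u+\omega_{u'}$, and hence to $\tau_{uu'}$.

Let $C_0$ be the direct sum of the sampled matrices. By (4),

$$C_0V=0,\qquad(1-\delta)(I-VV^T)\preceq C_0^TC_0\preceq(1+\delta)(I-VV^T).\tag{6}$$

The matrix $C_0\Lambda$ is the incidence matrix of the union of the sampled graphs. Merging parallel edges gives a graph $H$ with $C_0\Lambda=FB_H$. Here $F$ is an isometry with one nonzero in each row and at most $n$ in each column. By (6), the Laplacian of $H$ is within factors $1\pm\delta$ of

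$$S=\Lambda^T(I-VV^T)\Lambda=D-WD^{-1}W=2L-LD^{-1}L.\tag{7}$$

Put $Y_0=\begin{pmatrix}V^T\\C_0\end{pmatrix}$. Its squared singular values lie in $[1-\delta,1+\delta]$, and $Y_0^+=(V\;\;C_0^+)$. We claim that if $Q_H$ is a projector for $H$, then

$$Q_G=J^TY_0^+\,(I\oplus FQ_HF^T)\,Y_0J\tag{8}$$

is a projector for $G$.

By (5) and (6), $C_0JB_G=-FB_H/\sqrt2$, which $FQ_HF^T$ fixes. Therefore $Q_GB_G=J^TY_0^+Y_0JB_G=B_G$. The range of $Q_G$ is contained in the sum of the ranges of $J^TV$ and

$$J^TC_0^+FB_H=J^T(I-VV^T)\Lambda.$$

Both lie in the cut space by (5). This proves the claim.

## 4.3. Sparsification

Divide the edges of $H$ into classes whose weights agree within a factor of two. In each class, apply expander decomposition repeatedly to the edges left between the sets, until at most $n$ edges remain. Take each nontrivial induced subgraph, and each remaining edge, as a piece. Let $\omega$ be the weighted degrees within the piece.

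Restoring the weights lowers conductance by at most a factor of two. By Cheeger's inequality, all these are $\phi$-pieces for some $\phi=\Omega(1/\log^2n)$, which we take to be at most 1. The pieces of one class have $O(n\log n)$ vertices in total.

Apply Lemma 8 to each piece, and let $G'$ be the union of the results. Let $C_1$, $C_2$ and $Z$ be the direct sums of the matrices $C$, the matrices $C'$ and the vectors $z$, respectively. If $\Lambda_1x$ lists the vectors $(\sqrt{\omega_u}x_u)_u$ over all pieces, then

$$B_H=C_1\Lambda_1,\qquad B_{G'}=C_2\Lambda_1.$$

Both $C_1$ and $C_2$ have kernel equal to the range of $Z$. Hence $C_2C_1^+B_H=B_{G'}$ and $C_1C_2^+B_{G'}=B_H$. A projector $Q_{G'}$ for $G'$ therefore gives the projector

$$Q_H=(C_1C_2^+)\,Q_{G'}\,(C_2C_1^+)\tag{9}$$

for $H$. By (4), both outer factors have norm at most $1+\delta$.

To put these factors in the form required by Lemma 3, let $Y_i=\begin{pmatrix}C_i\\Z^T\end{pmatrix}$ for $i=1,2$. These matrices have full column rank, and their singular values are at least $\phi/2$. Moreover,

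$$C_2Y_1^+=(C_2C_1^+\;\;0),\qquad C_1Y_2^+=(C_1C_2^+\;\;0).\tag{10}$$

Each outer factor of (9) is thus a padding by zeros followed by one of the matrices in (10).

## 4.4. Assembling the Rounds

*Proof of Theorem 6.* Let $G_0=G$, and obtain $G_{j+1}$ from $G_j$ by Sections 4.2 and 4.3.

*The gap grows.* Consider one round, starting from a graph with gap $g_j$. By (7), $S$ satisfies (2) with constant $g_j(2-g_j)$ and the old degrees. Also,

$$S_{vv}\le2d_v-\frac{d_v^2}{2d_v}=\frac32d_v.$$

The new Laplacian is within factors $(1\pm\delta)^2$ of $S$. The new degrees are therefore at most $\frac32(1+\delta)^2d_v$, and

$$g_{j+1}\ge\frac23\Big(\frac{1-\delta}{1+\delta}\Big)^2g_j(2-g_j)\ge1.1\min(g_j,1/4).$$

It follows that $g_k\ge1/4$. So $G_k$ is itself a $\frac12$-piece with $\omega_v=2d_v$. We take $Q_{G_k}=CC^+$ and factor it as in (10).

*The size stays nearly linear.* By Lemma 8, one round lowers the smallest weight by a factor of at most $16q^2/\phi^2=\mathrm{poly}(\ell)$. It at most doubles the largest degree. Every graph in the sequence therefore has $\mathrm{poly}(\ell)$ weight classes.

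Squaring multiplies the number of edges by $O(q)$. Sparsification returns $n\,\mathrm{poly}(\ell)$ edges, whatever the number it receives. The total size and time are thus $m\,\mathrm{poly}(\ell)$. There are $n\,\mathrm{poly}(\ell)$ sampled pieces and $\mathrm{poly}(\ell)$ decompositions, each on more than $n$ edges. All succeed with high probability by a union bound.

*The projector has small cost.* Expanding (8) and (9) writes $Q=Q_{G_0}$ as a product of $p=10k+2$ factors

$$I\oplus XY^+=(I\oplus X)(I\oplus Y)^+,$$

where $X$ or $Y$ may be the identity. The identity summand has dimension at most $kn$. Each factor has norm at most $1+\delta=1+O(1/p)$, and each $Y$ has singular values at least $\phi/2$. By Lemmas 2, 4 and 8, every $X$ and $Y$ has cost $O(\log n)$. One application of Lemma 3 shows that $Q$ has cost

$$O(k\phi^{-1}\log n)=O(k\log^3n).$$

*The projector can be made orthogonal.* We use the Kerzman–Stein formula [30]. Since $\Pi_GQ=Q$ and $Q\Pi_G=\Pi_G$, we have $\Pi_G(I+Q-Q^T)=Q$. Hence

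$$\Pi_G=Q\,(I+Q-Q^T)^{-1}.\tag{11}$$

The inverse exists and has norm at most 1, because $Q-Q^T$ is antisymmetric. Lemma 2 completes the proof. ∎

# 5. Quantum Algorithms for Engineering Problems

Section 5.1 reduces two classes of matrices to graphs. Sections 5.2 and 5.3 give the QLSA and the lower bounds. Sections 5.4 and 5.5 treat time evolution and mesh refinement.

## 5.1. Diagonally Dominant and Finite Element Matrices

We consider $N\times N$ matrices $A$ of two types. Let $m$ be $N$ plus the number of nonzeros.

**Type I.** The matrix $A$ is symmetric, and $A_{ii}\ge\sum_{j\ne i}|A_{ij}|$ for every $i$.

**Type II.** The matrix is $A=\mu^{-1/2}\mathcal A\mu^{-1/2}$. Here $\mathcal A=\sum_T\mathcal A_T$ is the Lagrange finite element stiffness matrix of $-\nabla\cdot(a\nabla u)$ on a conforming shape-regular simplicial mesh, with Dirichlet nodes removed. The matrix $\mu$ is the diagonal of the mass matrix. On each element, the symmetric coefficient satisfies $a_TI\preceq a(x)\preceq\theta a_TI$ for some $a_T>0$.

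For Type II, constants may depend on the spatial dimension, polynomial degree, shape regularity and $\theta$. They do not depend on the domain, the mesh grading or the numbers $a_T$. No mesh hierarchy is assumed.

Given a shift $\sigma>0$, we write $\ell=\log(NU)$ and assume $\ell\le N^{O(1)}$. For Type I, $U$ is the ratio of the largest to the smallest of $\sigma$ and the nonzero $|A_{ij}|$. For Type II, it is the same ratio for the numbers $\|\mathcal A_T\|$ and $\sigma\mu_v$.

**Lemma 9:** Suppose that $\Pi=\Pi_G$ has cost $\gamma$, that $X$ is elementary, and that $\|Xy\|=\Omega(\|y\|)$ on the cut space. Then the orthogonal projector onto the range of $XB_G$ has cost $\gamma$.

*Proof.* The projector equals $X\Pi(\Pi X^TX\Pi+I-\Pi)^{-1}\Pi X^T$, and the inverse has norm $O(1)$. Apply Lemma 2. ∎

**Lemma 10:** For either type, $R_\sigma=\sigma(A+\sigma I)^{-1}$ is a principal submatrix of an orthogonal projector with cost $O(\log(2+\|A\|/\sigma)\log^3N)$. The encoding is constructed with high probability in time $m\,\mathrm{poly}(\ell)$.

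*Proof.* We build a graph with an extra ground vertex. Let $B_0$ be its incidence matrix with the ground column deleted. This deletion does not change the range.

*Type I.* Split $A=A_d+A_-+A_+$ into its diagonal, negative off-diagonal and positive off-diagonal parts. Following [31], form

$$\tilde A=\begin{pmatrix}A_d+A_-&-A_+\\-A_+&A_d+A_-\end{pmatrix}.$$

This matrix acts as $A$ on vectors $(x,-x)$. Its off-diagonal entries are nonpositive, and its row sums $s_v$ are nonnegative. Give the edge $uv$ weight $-\tilde A_{uv}$, and join each $v$ to ground with weight $s_v+\sigma$.

Let $X$ be the isometry that splits each ground edge into parallel edges of weights $s_v$ and $\sigma$. Then $XB_0$ has Gram matrix $\tilde A+\sigma I$ and contains the rows $\sqrt\sigma I$. The projector of Lemma 9 therefore has the principal block $\sigma(\tilde A+\sigma I)^{-1}$. Conjugating by a $2\times2$ Hadamard matrix on the two copies of each vertex exposes $R_\sigma$.

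*Type II.* We compare each element with a clique, in the spirit of [32]. For every element $T$, add weight $\|\mathcal A_T\|$ between each pair of its nodes. Identify the Dirichlet nodes with ground and discard loops. Finally, add weight $\sigma\mu_v$ between each free node $v$ and ground.

On the nodes of $T$, the kernel of $\mathcal A_T$ consists of the constants. Scaling to the reference element gives

$$u_T^T\mathcal A_Tu_T\asymp\|\mathcal A_T\|\sum_{i,j\in T}(u_i-u_j)^2.\tag{12}$$

Each entry of $\mathcal A_T^{1/2}u_T$ and of $\sqrt\sigma\mu^{1/2}u$ is a combination of $O(1)$ entries of $B_0u$, with bounded coefficients. Each edge is used $O(1)$ times, by shape regularity. So there is an elementary $X$ with

$$XB_0u=\big((\mathcal A_T^{1/2}u_T)_T,\ \sqrt\sigma\mu^{1/2}u\big).$$

By (12), Lemma 9 applies. The last principal block of the projector is $\sigma\mu^{1/2}(\mathcal A+\sigma\mu)^{-1}\mu^{1/2}=R_\sigma$.

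In both graphs, the ground edge at $v$ carries an $\Omega(\sigma/(\|A\|+\sigma))$ fraction of $d_v$. Choosing $c$ in (2) to be the value at ground gives $1/g=O(1+\|A\|/\sigma)$. Theorem 6 now gives the stated cost. ∎

## 5.2. Quantum Linear System Algorithm

**Theorem 11 (Main result):** Let $A$ be positive definite and of Type I or II. Let $0<\lambda\le\lambda_{\min}(A)$ be given, and put

$$\kappa=\|A\|/\lambda,\qquad\gamma=\log(2\kappa)\log^3N.$$

A classical algorithm running in time $m\,\mathrm{poly}(\ell)$, with $\sigma=\lambda$ in the definition of $\ell$, constructs with high probability an inverse encoding of $\lambda A^{-1}$ with cost $O(\gamma)$. With this encoding tabulated:

(a) The matrix $\lambda A^{-1}$ has an $\epsilon$-block-encoding that uses $O(\gamma\log(1/\epsilon))$ lookups.

(b) Let a circuit preparing $|b\rangle$ and a number $r\ge\|b\|/(\lambda\|A^{-1}b\|)$ be given. The state $|A^{-1}b\rangle$ can be prepared to error $\epsilon$, with flagged success probability at least $1/2$. This takes $O(r)$ calls to the circuit and its inverse, and $O(r\gamma\log(r/\epsilon))$ lookups.

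*Proof.* We have $\lambda A^{-1}=R_\lambda(I-R_\lambda)^{-1}$ and $\|R_\lambda\|\le1/2$. Lemmas 10 and 2 give the encoding, and Lemma 5 gives (a).

For (b), apply (a) to $|b\rangle$, with error a small multiple of $\epsilon/r$. The success amplitude is $\Omega(1/r)$, and the postselected state has error at most $\epsilon$. Amplitude amplification [33] takes $O(r)$ rounds. ∎

The parameter $r$ can be as large as $\kappa$, but it stays bounded when a fixed diffusion problem is refined. To see this, let $\psi_v$ be the nodal basis, $f\in L^2$ the load, and $u_h$ the discrete solution. Set $b_v=\mu_v^{-1/2}\int f\psi_v$. Cauchy–Schwarz and elementwise norm equivalence give

$$\|b\|=O(\|f\|_{L^2}),\qquad\|A^{-1}b\|\asymp\|u_h\|_{L^2}.$$

If $\int a\nabla u\cdot\nabla u\ge\lambda_\Omega\|u\|_{L^2}^2$ for all admissible $u$, we may take $\lambda=\Theta(\lambda_\Omega)$ and

$$r=O\!\left(\frac{\|f\|_{L^2}}{\lambda_\Omega\|u_h\|_{L^2}}\right).\tag{13}$$

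Table 1 compares the algorithms in this regime.

*Table 1 Cost of one solve for bounded sparsity and $r=O(1)$.*

| Algorithm | Complexity | Systems | Notes |
|---|---|---|---|
| [3], [4] | $O(\kappa\log(1/\epsilon))$ | General | No preprocessing |
| [9] | $\tilde O(\sqrt\kappa)$ in favorable cases | Factored positive definite | Conditions on $b$ |
| [14] | Polylogarithmic in $N$ | Nested Cartesian grids | Polynomial in the contrast |
| Theorem 11 | $O(\log\kappa\log^3N\log(1/\epsilon))$ | Types I and II | Table of nearly linear size |

## 5.3. Lower Bounds

Neither the preprocessing nor the factor $r$ can be removed.

**Proposition 12:**

(a) With only sparse access to $A$, the task of Theorem 11(a) at a sufficiently small constant error requires $\Omega(\sqrt\kappa)$ queries. This holds for Type I matrices of bounded sparsity.

(b) At a sufficiently small constant error, the task of Theorem 11(b) requires $\Omega(r)$ calls to the preparation circuit, even if $A$ is known.

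*Proof.* (a) Let $L$ be the Laplacian of a bounded-degree expander on $N$ vertices. Put $\lambda=1/N$, $A_0=L+\lambda I$ and $A_v=A_0+e_ve_v^T$, so that $\kappa=\Theta(N)$. For the uniform unit vector $u$, we have $\lambda u^TA_0^{-1}u=1$. The Sherman–Morrison formula gives

$$\lambda u^TA_v^{-1}u=1-\frac1{1+(A_0^{-1})_{vv}}=1-\Omega(1),$$

because $(A_0^{-1})_{vv}\le1/(\lambda N)+O(1)=O(1)$. A constant number of uses of the block-encoding thus decides unstructured search. This requires $\Omega(\sqrt N)$ queries [34].

(b) This bound is known [7], and we recall a short argument. Take $A=\mathrm{diag}(1,1,r)$, $\lambda=1$, and $b_i=r^{-1}e_i+\sqrt{1-r^{-2}}\,e_3$ for $i=1,2$. The preparation unitaries can be chosen $O(1/r)$ apart, while the solution states have overlap at most $1/2$. The hybrid argument of [34] gives the bound. ∎

## 5.4. Fast-Forwarding the Heat Equation

[35] obtains $\sqrt t$ scaling for semidefinite systems with square-root access, and exponential fast-forwarding when the eigenbasis is known. The next result needs no eigenbasis. For linear elements, $\mu$ is a constant multiple of the lumped mass matrix, so the result covers the usual semidiscrete heat equation.

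**Theorem 13:** Let $A$ be of Type I or II, and fix $t>0$ and $\epsilon$. After preprocessing in time $m\,\mathrm{poly}(\ell)$, with $\sigma=\Theta(\log(1/\epsilon)/t)$, the matrix $e^{-tA}$ has an $\epsilon$-block-encoding that uses

$$O\big(\log(2+t\|A\|)\,\log^3N\,\log^2(1/\epsilon)\big)$$

lookups.

*Proof.* By [36], there are rational functions $P_p(x)/(1+x/p)^p$, with $\deg P_p<p$, that converge geometrically to $e^{-x}$ uniformly on $[0,\infty)$. Take $p=\Theta(\log(1/\epsilon))$ and $\sigma=p/t$.

Such a function is a polynomial of degree at most $p$ in $y=2/(1+x/p)-1$, and this polynomial is $O(1)$ on $[-1,1]$. At $x=tA$ we have $y=2R_\sigma-I$.

Let $\Pi$ be the projector of Lemma 10. The matrix $2\Pi-I$ is unitary and contains $2R_\sigma-I$ as a principal block. Lemma 5 and oblivious amplitude amplification implement it with subnormalization 1. Do this to error $O((\epsilon/p)^2)$, which allows for the square-root loss in the robustness bound of [22], and apply the polynomial with $O(p)$ uses. ∎

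## 5.5. Mesh Refinement

We now answer the question of [1] about passing from a coarse mesh to a fine one. We combine Theorem 6 with the multilevel frame of [37], which [14] uses on Cartesian grids. Only the coarse mesh is preprocessed.

Let $\mathcal T_0$ be a shape-regular mesh of a Lipschitz polyhedron, with $N_0$ elements. Let $\mathcal T_j$ be its $j$-fold uniform Freudenthal refinement. These meshes are uniformly shape-regular [38]. Let $V_j\subset H_0^1$ be their linear element spaces.

Assume that $\theta^{-1}I\preceq a\preceq I$, and that a circuit computes the element averages of $a$. Let $\lambda>0$ satisfy $\lambda\|u\|_{L^2}^2\le\|\nabla u\|_{L^2}^2$ on $H_0^1$. Here $\ell$ refers to $\mathcal T_0$ with $a=I$ and $\sigma=\lambda$.

**Theorem 14:** Let $\mathcal G_\nu$ map a load to its Galerkin solution in $V_\nu$. Represent both as elementwise affine functions on $\mathcal T_\nu$, in an elementwise orthonormal basis. For every $\nu\ge1$, one table of $N_0\,\mathrm{poly}(\ell)$ words gives an $\epsilon$-block-encoding of $\lambda\mathcal G_\nu$. It uses $\mathrm{poly}(\nu,\ell,\log(1/\epsilon))$ gates, lookups and coefficient evaluations.

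*Proof.* Let $\mathcal H_j$ be the $L^2$ space of pairs consisting of an elementwise constant vector field and an elementwise affine function on $\mathcal T_j$. Address an element by its coarse ancestor and $j$ child indices. Use Cartesian components for the vector fields, and a basis mapped from the reference element for the functions. The inclusion $\mathcal H_j\subset\mathcal H_{j+1}$ is then the same fixed-size isometry on every element. We regard all operators as acting on $\mathcal H_\nu$.

Put $\Gamma u=(\nabla u,\sqrt\lambda\,u)$, and let $\Pi_j$ be the orthogonal projector onto $\Gamma V_j$. As in Lemma 10, $\Gamma=XB_0$ on $V_0$ for an elementary $X$ that satisfies Lemma 9. So the coarse table gives a block-encoding of $\Pi_0$.

Let $\Theta_j$ have columns $\Gamma\psi/\|\Gamma\psi\|$, where $\psi$ runs over the nodal basis of $V_j$. This matrix is elementary. Its entries and their positions are computed in $\mathrm{poly}(j,\ell)$ operations from the coarse geometry and adjacency lists, using dyadic barycentric coordinates. A linear combination of unitaries therefore block-encodes $P/(\nu+1)$, where

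$$P=\Pi_0+\sum_{j=1}^\nu\Theta_j\Theta_j^T.\tag{14}$$

The range of $P$ lies in $\Gamma V_\nu$. To bound $P$ from below, let $I_j$ be the Scott–Zhang projectors onto $V_j$ [39], and let $h_T$ be the diameter of $T$. These projectors satisfy

$$\|\nabla I_ju\|^2+\sum_{T\in\mathcal T_j}h_T^{-2}\|u-I_ju\|_{L^2(T)}^2=O(\|\nabla u\|^2).$$

For $u\in V_\nu$, write $\Gamma(I_j-I_{j-1})u=\Theta_jc_j$. The estimate above and the inverse inequality give $\|c_j\|=O(\|\nabla u\|)$. Likewise $\|\Gamma I_0u\|=O(\|\nabla u\|)$.

Now let $y=\Gamma u=\Gamma I_0u+\sum_j\Theta_jc_j$. Cauchy–Schwarz gives

$$\|y\|^2\le O(\sqrt\nu)\,\|y\|\,(y^TPy)^{1/2}.$$

Thus $P\succeq\Omega(1/\nu)\Pi_\nu$. By Section 2.1, $O(\nu^2\log(1/\epsilon))$ uses of the block-encoding of $P/(\nu+1)$ yield $\Pi_\nu$.

Finally, let $\mathcal C$ multiply the first component by the element averages of $a$, and annihilate the second. Then $\Pi_\nu\mathcal C\Pi_\nu\succeq\Pi_\nu/(2\theta)$, so we can block-encode

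$$\Pi_\nu(\Pi_\nu\mathcal C\Pi_\nu+I-\Pi_\nu)^{-1}\Pi_\nu.$$

This operator sends $(0,f)$ to $\Gamma u$, where $\int a\nabla u\cdot\nabla v=\sqrt\lambda\int fv$ for all $v\in V_\nu$. Its second diagonal block is therefore $\lambda\mathcal G_\nu$.

Only a bounded number of transformations are nested. It suffices to run the inner ones to error $(\epsilon/\nu)^{O(1)}$. ∎

# 6. Limitations & Future Directions

The algorithms assume coherent access to a table whose size is nearly linear in the input. For a single right-hand side on an explicitly listed mesh, they are no faster end to end than a classical solver. They are useful when $A^{-1}$ is applied many times, applied to quantum data, or needed on a mesh much finer than the tabulated one. The logarithmic factors in the table size are large and have not been optimized.

It would be useful to know the smallest possible condition number in (1), and whether the construction extends to advection-dominated and Maxwell problems. An extension to all sparse matrices would be a major classical result as well, since a Krylov method applied to $K$ would then solve every polynomially conditioned sparse system in nearly linear time.
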